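\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\BB}{{\mathcal B}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\EE}{{\mathcal E}}
\newcommand{\FF}{{\mathcal F}}
\newcommand{\JJ}{{\mathcal J}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\NN}{{\mathcal N}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\RR}{{\mathcal R}}
\newcommand{\WW}{{\mathcal W}}
\newcommand{\pg}{{\mathfrak p}}
\newcommand{\Om}{\Omega}
\newcommand{\La}{\Lambda}
\newcommand{\si}{\sigma}
\newcommand{\eps}{\epsilon}
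\newcommand{\ot}{\otimes}
\newcommand{\sub}{\subset}
\newcommand{\wt}{\widetilde}
\newcommand{\we}{{\textstyle\bigwedge}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\im}{\operatorname{im}}

\numberwithin{equation}{section}
\title{A realization theorem for the Hodge filtration of supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a smooth projective variety $M$, we find all subspaces of $H^\bullet(M,\C)$ that occur as the first step of the Hodge filtration
of a smooth supervariety with reduced variety $M$. We also strengthen the lower bound of Polishchuk and Vaintrob to a bound
on all steps of the filtration, which is attained over every $M$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a connected smooth proper complex supervariety $X$ of dimension $n|m$, with bosonization $X_0$.
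Restriction to $X_0$ identifies $H^\bullet_{dR}(X)$ with $H^\bullet(X_0,\C)$, so this space carries two Hodge filtrations,
$F^pH^\bullet_{dR}(X)\sub F^pH^\bullet_{dR}(X_0)$.
Polishchuk \cite{P} showed that they agree when $X$ is projected and can differ otherwise.
Confirming a conjecture of Kontsevich, Polishchuk and Vaintrob \cite[Theorem A]{PV} proved that
\begin{equation}\label{PV-eq}
F^{m+1}H^i_{dR}(X_0)\sub F^1H^i_{dR}(X).
\end{equation}
They also conjectured that $F^{2p+m+1}H^i_{dR}(X_0)\sub F^{p+1}H^i_{dR}(X)$ for all $p$.

We replace \eqref{PV-eq} by a necessary and sufficient condition. The role of $m$ is taken by a finer invariant.
Define the {\it defect} of $X$ to be the least $k\ge 0$ for which there is an ideal $\JJ\sub\OO_X$ with $\JJ^{k+1}=0$, such that
the subscheme $V(\JJ)$ admits a retraction onto $X_0$. Thus, the defect is zero exactly when $X$ is projected.
If $\NN$ is the ideal generated by the odd functions, then the even part of $\OO_X/\NN^2$ is $\OO_{X_0}$. So we can always take $\JJ=\NN^2$, and
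{\it the defect is at most $\lfloor m/2\rfloor$}.

\medskip

\noindent
{\bf Theorem A}. {\it Let $M$ be a connected smooth projective variety of dimension $n$, let $H=H^\bullet(M,\C)$, and let $k\ge 0$.
For a graded subspace $I\sub H$ the following are equivalent:

\noindent
(a) $I=F^1H^\bullet_{dR}(X)$ for some smooth proper supervariety $X$ of defect $\le k$ with $X_0=M$;

\noindent
(b) $I$ is an ideal, and $F^{k+1}H+H^{>n}\sub I\sub F^1H$.}

\medskip

There is a dual statement for the maps $\kappa_{n+i}:H^i(X,\Ber_X)\to H^{n+i}$. By \cite[Prop.\ 2.3]{PV}, the space
$\bigoplus_i\im(\kappa_{n+i})$ is the orthogonal of $F^1H^\bullet_{dR}(X)$ under the Poincar\'e pairing. Hence, the spaces arising in this way
in defect $\le k$ are exactly the graded ideals $K$ with
$$F^nH\sub K\sub F^{n-k}H\cap H^{\ge n}.$$
For example, every subspace of $H^n(M,\C)$ containing $H^{n,0}(M)$ is the space of periods of the global sections of $\Ber_X$ for some $X$ with $X_0=M$.

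For the remaining steps of the filtration we find the exact lower bound over each $M$.

\medskip

\noindent
{\bf Theorem B}. {\it (i) If $X$ is a smooth proper supervariety of defect $\le k$, then for all $p$ and $i$,
$$F^{p+k}H^i_{dR}(X_0)\sub F^pH^i_{dR}(X).$$
In particular, this holds with $k=\lfloor m/2\rfloor$. Also, $F^pH^i_{dR}(X)=H^i_{dR}(X)$ for $p\le\max(0,i-n)$.

\noindent
(ii) For every connected smooth projective $M$ of dimension $n$ and every $k\ge 0$, there is a smooth proper supervariety $X$ of defect $\le k$ with $X_0=M$, such that
$$F^pH^i_{dR}(X)=F^{p+k}H^i_{dR}(M)\quad\text{for all $i$ and all } p>\max(0,i-n).$$}

\medskip

Part (i) contains both \eqref{PV-eq} and the inclusion conjectured in \cite{PV}.
One might expect that, as in Theorem A, every multiplicative filtration within these bounds comes from a supervariety.
This is false: starting from $F^2$, derivations of the field $\C$ impose further conditions (see Example \ref{quintic-ex}).
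We do not classify the full filtrations. Nor do we control the odd dimension of the supervarieties that we construct.
Some freedom in $m$ is necessary: for $n\ge 3$ one has $H^1(\PP^n,T_{\PP^n}(d))=0$ for all $d$, so every supervariety of dimension $n|2$
with bosonization $\PP^n$ is projected.

Theorem B(i) follows from the filtered Poincar\'e lemma, and most of the paper is devoted to existence. The difficulty is to produce
enough {\it smooth} supervarieties over a given $M$. We write $M$ as the quotient of an affine variety $T$ by a free group action
with vanishing characteristic classes, using Jouanolou's trick \cite{J}. We then add odd variables to the algebra of invariant forms on $T$, so that
the de Rham differential becomes a nowhere vanishing odd vector field, and take the quotient by this field.
The idea of using the de Rham differential to construct non-split supermanifolds is due to Onishchik \cite{O}, whose examples include Manin's $\Pi$-symmetric Grassmannians.
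By Serre duality, passing to our quotient loses no cohomology in degrees $\le n$. Finally, we kill the classes in $I$ by torsors with odd fibers,
and the formality theorem of \cite{DGMS} shows that no other class is killed.

\section{Constraints on the Hodge filtration}

\subsection{Thickenings}\label{thick-sec}

We write $\si_{\ge p}$ and $\si_{<p}$ for the stupid truncations, so $F^pH^i_{dR}(X)$ is the kernel of the map
$H^i_{dR}(X)\to H^i(X,\si_{<p}\Om^\bullet_X)$. The target vanishes for $p\le 0$ and for $i\ge n+p$. This gives the last assertion of Theorem B(i).

By a {\it thickening} of a smooth proper variety $M$ we mean a superscheme $Z$ of finite type whose reduced scheme is $M$. Morphisms of thickenings are required to be the identity on $M$.
By GAGA, the algebraic and analytic cohomology of a coherent sheaf on $Z$ agree (filter by the powers of the nilradical).
The same then holds for bounded below complexes of coherent sheaves and differential operators.
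So we can define a graded ideal
$$I(Z):=\ker\bigl(H^\bullet(M,\C)\to H^\bullet(Z,\OO_Z)\bigr).$$
A morphism $Z\to Z'$ gives an inclusion $I(Z')\sub I(Z)$. For a smooth supervariety $X$ one has $I(X)=F^1H^\bullet_{dR}(X)$.

\subsection{The lower bound}

The next argument is the standard one showing that the infinitesimal Hodge filtration does not depend on an embedding (compare \cite[\S\S6--7]{BO}, \cite[\S5]{Bh}).

\begin{prop}\label{bound-prop}
If $X$ is smooth and proper of defect $\le k$, then $F^{p+k}H^i_{dR}(X_0)\sub F^pH^i_{dR}(X)$.
\end{prop}

\begin{proof}
Set $M=X_0$, and choose $\JJ$ with $\JJ^{k+1}=0$ and a retraction $\rho:V(\JJ)\to M$. Let $Y$ be the formal completion of $X\times M$ along the graph of $\rho$,
and let $\KK\sub\OO_Y$ be the ideal of the graph. Define subcomplexes $G^q\Om^\bullet_X$ and $G^q\Om^\bullet_Y$ by
$$G^q\Om^j_X=\JJ^{q-j}\Om^j_X,\qquad G^q\Om^j_Y=\KK^{q-j}\Om^j_Y,$$
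where nonpositive powers are the unit ideal.

We claim that the pull-back $G^q\Om^\bullet_X\to G^q\Om^\bullet_Y$ is a quasi-isomorphism. Over an affine open subset of $M$ with \'etale coordinates
$x_1,\ldots,x_n$, we can extend $\rho$ to $\wt\rho:X\to M$, since $M$ is smooth. Set $y_a=1\ot x_a-\wt\rho^*x_a\ot 1$.
Then $\OO_Y=\OO_X[[y_1,\ldots,y_n]]$ and $\KK=(\JJ,y_1,\ldots,y_n)$. Hence,
$$G^q\Om^\bullet_Y=\prod_{w\ge 0}G^{q-w}\Om^\bullet_X\ot\Om^\bullet(w),$$
where $\Om^\bullet(w)$ is the part of the de Rham complex of $\C[y_1,\ldots,y_n]$ of total degree $w$ in the $y_a$ and $dy_a$.
This complex is acyclic for $w>0$, which proves the claim.

Now take $q=p+k$ and $a\in H^i(M,\si_{\ge q}\Om^\bullet_M)$. The pull-back of $a$ to $Y$ is a class in $H^i(G^q\Om^\bullet_Y)$, so it is also the pull-back of
some $b\in H^i(X,G^q\Om^\bullet_X)$. Restricting to the diagonal $M\sub Y$, we see that $a$ and $b$ define the same element of $H^i_{dR}(M)$.
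Finally, $G^{p+k}\Om^\bullet_X\sub\si_{\ge p}\Om^\bullet_X$ because $\JJ^{k+1}=0$.
\end{proof}

\subsection{Derivations of the ground field}

This subsection is not needed for Theorems A and B. Following Katz and Oda \cite{KO}, for a smooth proper $X$ consider the exact sequence
$$0\to\Om^1_{\C/\Q}\ot_\C\Om^\bullet_X[-1]\to\Om^\bullet_{X/\Q}/(\Om^2_{\C/\Q})\to\Om^\bullet_X\to 0.$$
Contracting its connecting homomorphism with a derivation $v$ of the field $\C$, we get an operator $\nabla_v$ on $H^i_{dR}(X)$.
By functoriality, it coincides with the analogous operator for $X_0$. Applying $\si_{\ge p}$ to the sequence gives Griffiths transversality:
\begin{equation}\label{transv-eq}
\nabla_vF^pH^i_{dR}(X)\sub F^{p-1}H^i_{dR}(X).
\end{equation}

\begin{example}\label{quintic-ex}
Let $M$ be the Fermat quintic surface. Choose linearly independent regular $2$-forms $\omega_1,\omega_2$ defined over $\Q$, and a transcendental number $\lambda$.
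Let $G$ be the filtration which agrees with $F$, except that
$$G^1H^2=G^2H^2=\C\cdot(\omega_1+\lambda\omega_2).$$
It is multiplicative, since $H^1=0$. It is contained in $F$ and satisfies the conclusions of Theorem B(i) with $k=2$.
However, if $v(\lambda)=1$ then $\nabla_v(\omega_1+\lambda\omega_2)=\omega_2\notin G^1$. By \eqref{transv-eq}, $G$ is not the Hodge filtration of any smooth $X$ with $X_0=M$.
\end{example}

\section{Thickenings associated with dg algebras}

From now on we fix a connected smooth projective variety $M$ of dimension $n$ and an integer $k\ge0$, and we set $H=H^\bullet(M,\C)$.

By a {\it dg algebra} we mean a supercommutative superalgebra with an additional $\Z$-grading and an odd derivation of degree $1$ and square zero.
The parity need not agree with the degree. For forms on even varieties, and for ordinary complexes, we take the parity to be the degree mod $2$.

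\subsection{An affine principal bundle}

\begin{lemma}\label{T-lem}
For some $r$, there is a Zariski locally trivial principal bundle $\pi:T\to M$ with group $P=\GL_r\ltimes{\mathbb G}_a^r$, such that $T$ is affine and
$H^\bullet(T,\C)$ surjects onto the cohomology of a fiber.
\end{lemma}

\begin{proof}
Embed $M$ into $\PP^l$, with coordinates $z_0,\ldots,z_l$, and set
$$\EE=\OO_M(1)^{\oplus(l+1)}\oplus\bigl(\Om^1_{\PP^l}(1)|_M\bigr)^{\oplus(l+1)}.$$
By the Euler sequence, the Chern classes of $\EE$ vanish. The section $e=(z_0,\ldots,z_l;0)$ is nowhere zero. Let $r+1$ be the rank of $\EE$, and let $T$ be the
bundle of frames of $\EE$ whose first vector is $e$. It is a principal $P$-bundle.

Let $J\to M$ be the bundle of linear functionals $\lambda$ on the fibers of $\EE$ with $\lambda(e)=1$. It is a vector bundle over the analogous variety for
$\OO_M(1)^{\oplus(l+1)}$. The latter is the variety of matrices of size $l+1$, rank $1$ and trace $1$ whose image is a point of $M$, which is closed in the space of matrices.
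So $J$ is affine. Taking the first vector of the dual frame identifies $T$ with the frame bundle of the rank $r$ bundle $\ker\lambda$ on $J$. Hence, $T$ is affine.

The generators of $H^\bullet(\GL_r,\C)$ transgress to the Chern classes of $\ker\lambda$, which are zero. So they extend to classes on $T$.
It remains to note that $\GL_r\sub P$ is a homotopy equivalence.
\end{proof}

We fix such a bundle. For a rational $P$-module $W$, let $W_M=(\pi_*\OO_T\ot W)^P$ be the associated sheaf.
For the regular representation we have $\OO(P)_M=\pi_*\OO_T$. Since $T$ is affine, for every quasicoherent $\FF$,
\begin{equation}\label{acyclic-eq}
H^q(M,\FF\ot\OO(P)_M)=0\quad\text{for } q>0.
\end{equation}

Below, $U$ runs through the directed set of finite-dimensional submodules of $\OO(P)$ containing the constant function $1$.
An inverse system indexed by $U$ is {\it essentially zero} if for every $U$ there is $U'\supset U$ for which the transition map is zero.
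This property passes to subquotients and extensions.

\begin{lemma}\label{vanishing-lem}
Let $\FF$ be a vector bundle on $M$. For $a+b>0$ and $q<n$, the inverse system
$H^q(M,\FF\ot\we^aU_M^\vee\ot\Sym^bU_M^\vee)$ is essentially zero.
\end{lemma}

\begin{proof}
It is a direct summand of the system $H^q(M,\FF\ot(U_M^\vee)^{\ot(a+b)})$. By Serre duality, the latter is dual to the direct system of finite-dimensional spaces
$H^{n-q}(M,\FF^\vee\ot\omega_M\ot U_M^{\ot(a+b)})$. The limit of this direct system is zero by \eqref{acyclic-eq}, so each of its terms maps to zero in a later one.
\end{proof}

\subsection{Invariant forms}

Let $K$ be a bounded complex with a finite filtration $K=L^0K\supset L^1K\supset\ldots$.
For a finite-dimensional supercommutative $\C[t]$-algebra $S$, placed in degree $0$, set
$$K_S:=\Bigl(\sum_{p\ge0}t^{-p}L^pK[t]\Bigr)\ot_{\C[t]}S.$$
There are natural chain maps $K\to K_S$ and $t^{-1}:L^1K\to K_S$. If $K$ is a filtered dg algebra, then $K_S$ is a dg algebra.
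The Rees complex in parentheses is free over $\C[t]$, so a filtered quasi-isomorphism $K\to K'$ induces a quasi-isomorphism $K_S\to K'_S$.
Choosing a basis adapted to the filtration, we see that
\begin{equation}\label{Rees-eq}
\ker(K\to K_S)=L^{e+1}K\quad\text{if } t^e\neq0 \text{ and } t^{e+1}=0\text{ in } S.
\end{equation}

For a complex $\FF$ of vector bundles and differential operators on $M$, let $\cA(\FF)$ be the total complex of sheaves of smooth $(0,\bullet)$-forms with values in $\FF$.
Its complex of global sections $A(\FF)$ computes $H^\bullet(M,\FF)$, and is a dg algebra if $\FF$ is one. In particular, $A(\Om^\bullet_M)$ is the smooth de Rham complex.
Let $A'$ be its subalgebra of $\partial$-closed forms. By the $\partial\bar\partial$-lemma \cite{DGMS}, the homomorphisms of dg algebras
\begin{equation}\label{formality-eq}
A(\Om^\bullet_M)\longleftarrow A'\longrightarrow\ker\partial/\im\partial=H
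\end{equation}
are filtered quasi-isomorphisms for the Hodge filtrations. They identify a harmonic form with its class.

Consider the sheaf of dg algebras $\CC=(\pi_*\Om^\bullet_T)^P$, filtered by the ideals $L^p\CC=\Om^p_M\cdot\CC$.
Locally, $\CC\simeq\Om^\bullet_M\ot\we\pg^\vee$, where $\we\pg^\vee$ is the complex of invariant forms on $P$.

\begin{lemma}\label{LH-lem}
There is a finite-dimensional graded space of cocycles $V\sub A(\CC)$ with $V^0=\C\cdot 1$, such that for every $S$ the multiplication map
$A'_S\ot V\to A(\CC_S)$ is a quasi-isomorphism. In particular, for $S$ and $e$ as in \eqref{Rees-eq}, the kernel of $H\to H^\bullet(M,\CC_S)$ is $F^{e+1}H$.
\end{lemma}

\begin{proof}
This is a filtered Leray--Hirsch argument. The complex $\we\pg^\vee$ computes the singular cohomology $H^\bullet(P,\C)$.
Indeed, this is classical for $\GL_r$. The projection $P\to\GL_r$ is a homotopy equivalence. It also induces an isomorphism on Lie algebra cohomology, because scalar matrices
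act trivially on this cohomology and their invariants in $\we\pg^\vee$ form $\we\mathfrak{gl}_r^\vee$.

It follows that $\CC\to\pi_*\Om^\bullet_T$ is a quasi-isomorphism, so $H^\bullet(M,\CC)=H^\bullet(T,\C)$. By Lemma \ref{T-lem}, we can choose $V$ mapping isomorphically
to the cohomology of a fiber. Since $P$ is connected, the cohomology sheaves of the $\OO_M$-linear complex $\CC/L^1\CC=(\we\pg^\vee)_M$ are $\OO_M\ot H^\bullet(P,\C)$.
Hence, for each $p$, the multiplication map
$$\cA(\Om^p_M)\ot V\to\cA(\Om^p_M\ot\CC/L^1\CC)$$
is a quasi-isomorphism of bounded complexes of fine sheaves. On global sections these maps are the graded pieces of $A(\Om^\bullet_M)\ot V\to A(\CC)$, which is therefore a filtered
quasi-isomorphism. Now use \eqref{formality-eq}, the equality $A(\CC)_S=A(\CC_S)$, and \eqref{Rees-eq} for $K=H$.
\end{proof}

Let $\La$ be the Grassmann algebra with odd generators $\xi_1,\ldots,\xi_k,\eta_1,\ldots,\eta_k$. We make it a $\C[t]$-algebra by setting
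$$t=\xi_1\eta_1+\ldots+\xi_k\eta_k,$$
so that $t^k\neq0$ and $t^{k+1}=0$. Set $\RR=\CC_\La$. As a graded algebra, $\RR$ is locally the exterior algebra over $\OO_M\ot\La$
on the odd generators $t^{-1}dx_1,\ldots,t^{-1}dx_n$ and a basis of $\pg^\vee$. For $f\in\OO_M$ we have
\begin{equation}\label{df-eq}
df=t\cdot(t^{-1}df)\in t\RR.
\end{equation}

\subsection{Construction}\label{constr-sec}

We call a sheaf of dg $\RR$-algebras $\BB$ {\it admissible} if it is concentrated in degrees $\ge0$, it is a vector bundle of finite rank over $\OO_M$,
and its quotient by the nilradical is $\OO_M$. For example, $\RR$ is admissible. For a complex of $P$-modules $W$, we have a dg $\BB$-module
$$\BB(W):=\BB\ot_\CC(\pi_*\Om^\bullet_T\ot W)^P,$$
with underlying graded module $\BB\ot_{\OO_M}W_M$. This construction is compatible with tensor products. It preserves quasi-isomorphisms, as one sees by filtering by the degree in $\BB$.

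View $\we U^\vee$ as a dg algebra in which $U^\vee$ is odd of degree $-1$, and the differential is the contraction with the invariant vector $1\in U$. Set
$$\wt\BB=\BB(\we U^\vee),$$
and denote the differential of this sheaf of dg algebras by $Q$. We define ringed spaces
$$Z_U(\BB):=\bigl(M,\ker(Q:\wt\BB\to\wt\BB)\bigr),\qquad X_U:=Z_U(\RR).$$
The homomorphism $\RR\to\BB$ induces a morphism $Z_U(\BB)\to X_U$.

\begin{lemma}\label{constr-lem}
(i) The complex $\wt\BB$ is acyclic, and $Z_U(\BB)$ is a thickening of $M$.

\noindent
(ii) $X_U$ is a smooth supervariety with bosonization $M$, and the subscheme $V(t)\sub X_U$ retracts onto $M$.

\noindent
(iii) There is a functor $W\mapsto W_{X_U}$ from $P$-modules to $\OO_{X_U}$-modules which is locally isomorphic to $W\mapsto\OO_{X_U}\ot W$,
sends $\C$ to $\OO_{X_U}$, and restricts to $W\mapsto W_M$ on $M$.
\end{lemma}

\begin{proof}
(i) Work over an open set where $T$ is trivial, and choose $\theta\in U^\vee$ with $\theta(1)=1$. Then $Q\theta\in1+\BB^1\ot U^\vee$ is even, closed and invertible.
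So the odd element $\zeta=\theta/Q\theta$ satisfies $Q\zeta=1$. For any section $f$ of a dg $\wt\BB$-module $\FF$, we get
$$f=Q(\zeta f)+\zeta Qf.$$
Thus, $\FF$ is acyclic. Since $\zeta^2=0$ and $Q(\zeta f)=f$ for closed $f$, we also get $\FF=\ker Q\oplus\zeta\FF$, that is,
\begin{equation}\label{local-eq}
\ker(Q|_\FF)\xrightarrow{\ \sim\ }\FF/\theta\FF.
\end{equation}
For $\FF=\wt\BB$ this is an isomorphism of sheaves of superalgebras $\ker Q\simeq\BB\ot\we(U^\vee/\C\theta)$, which proves (i).

\noindent
(ii) For $\BB=\RR$, the last algebra is locally an exterior algebra over $\OO_M$ on odd generators. So $X_U$ is smooth with bosonization $M$.
By \eqref{local-eq}, $\OO_{X_U}/(t)$ is the kernel of $Q$ on $\wt\RR/t\wt\RR$. By \eqref{df-eq}, this kernel contains $\OO_M$, which gives the retraction.

\noindent
(iii) Define $W_{X_U}$ as the kernel of the differential on $\RR(\we U^\vee\ot W)$, and apply \eqref{local-eq}.
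The identification over $M$ is induced by the reduction map $\wt\RR\ot_{\OO_M}W_M\to W_M$.
\end{proof}

Let $Z=Z_U(\BB)$. By Lemma \ref{constr-lem}(i), $\si_{\ge0}\wt\BB$ is a resolution of the degree zero part of $\OO_Z$, which is a direct summand of $\OO_Z$.
So the inclusion $\BB\sub\si_{\ge0}\wt\BB$ gives maps
$$\eps:H^i(M,\BB)\to H^i(M,\si_{\ge0}\wt\BB)\sub H^i(Z,\OO_Z).$$
They are functorial in $\BB$ and commute up to sign with multiplication by homogeneous elements of $\La$. They also commute with the maps from $H^i(M,\C)$,
since in the analytic topology these are all induced by the inclusion of constants. Classes coming from the subcomplex of $\BB$ on which the parity agrees with the degree
are sent to even classes.

\begin{prop}\label{inj-prop}
Let $\BB$ be admissible. For all sufficiently large $U$, the map $\eps$ is injective for $i\le n$.
\end{prop}

\begin{proof}
Set $\KK_U=(\si_{\ge0}\wt\BB)/\BB$. The kernel of $\eps$ is the image of the connecting map $H^{i-1}(M,\KK_U)\to H^i(M,\BB)$.
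The complexes $\KK_U$ form an inverse system, compatible with the connecting maps, and
$$\KK_U^j=\bigoplus_{a\ge1}\BB^{j+a}\ot\we^aU^\vee_M\qquad(j\ge0).$$
The number of nonzero summands is bounded independently of $U$. The space $H^{i-1}(M,\KK_U)$ has a natural filtration by subquotients of the
$H^q(M,\KK^j_U)$ with $q=i-1-j<n$. By Lemma \ref{vanishing-lem}, it is essentially zero. Hence, the connecting map vanishes for large $U$.
\end{proof}

\section{Realization}

\subsection{Killing cohomology classes}

Let $I\sub H$ satisfy condition (b) of Theorem A, and let $\beta$ run through a homogeneous basis of $I\cap H^{\le n}$.
If $\beta$ has degree $i$, then $i\ge1$ and $\beta\in F^1H^i=H^i(M,\si_{\ge1}\Om^\bullet_M)$. So we have classes
$$t^{-1}\beta\in H^i(M,\RR),\qquad c_{\beta,j}:=\eta_j\cdot t^{-1}\beta\quad(1\le j\le k),$$
and
\begin{equation}\label{beta-eq}
\beta=\xi_1c_{\beta,1}+\ldots+\xi_kc_{\beta,k}\quad\text{in } H^i(M,\RR).
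\end{equation}
We will kill the $c_{\beta,j}$ rather than $\beta$, because the classes $\eps(c_{\beta,j})$ are odd.
We first do this in a dg algebra, with no regard to smoothness.

\begin{lemma}\label{B-lem}
There is an admissible $\BB$ such that all $c_{\beta,j}$ vanish in $H^\bullet(M,\BB)$, while for $i\le n$ the kernel of $H^i\to H^i(M,\BB)$ is contained in $I$.
\end{lemma}

\begin{proof}
Choose a resolution $0\to\C\to N^0\to N^1\to\ldots$ by $P$-modules which are direct sums of copies of $\OO(P)$.
Set $\LL=\si_{\ge1}\RR$, and let $\LL(W)=\LL\cdot\RR(W)$. By \eqref{acyclic-eq}, the global sections of $\LL(N^\bullet)$ compute $H^\bullet(M,\LL)$.

Fix $\beta$ of degree $i$. The class $t^{-1}\beta$ comes from $\LL$, so it is represented by a global cocycle $z$ of $\LL(N^\bullet)$, of degree and parity $i$.
Since $\LL$ starts in degree $1$, this cocycle lies in $\LL(\tau_{\le i-1}N^\bullet)$, where $\tau$ is the canonical truncation.
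Hence, it lies in $\RR(D)$ for a finite-dimensional subcomplex of $P$-modules $D\sub\tau_{\le i-1}N^\bullet$ containing $\C$.
Enlarging $D^{i-2},\ldots,D^0$ in turn, we may assume that $\C\to D$ is a quasi-isomorphism.

Introduce symbols $y_{\beta,j}$ of degree $i-1$ and parity $i$, and set $E_{\beta,j}=D^\vee\ot\C y_{\beta,j}$.
Let $E$ be the sum of these complexes over all $\beta$ and $j$, and let $\bar E$ be the span of the $y_{\beta,j}$.
Then $E$ is concentrated in degrees $\ge0$, the space $E^0$ is purely odd, and we have a quasi-isomorphism $E\to\bar E$.
Pairing with the cocycles $\eta_jz$ gives an odd $\RR$-linear map of degree $1$,
$$g:\RR(E)\to\RR,$$
which anticommutes with the differentials. Since $z$ represents $t^{-1}\beta\ot 1$, we can choose the signs so that the induced map on
$H^\bullet(M,\RR(E))=H^\bullet(M,\RR)\ot\bar E$ sends $y_{\beta,j}$ to $c_{\beta,j}$.

Let $\BB'$ be the algebra $\RR(\Sym E)$, where $\Sym$ is taken in the super sense, with its differential modified by adding the $\RR$-linear derivation extending $g$.
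This is a sheaf of dg $\RR$-algebras in whose hypercohomology all $c_{\beta,j}$ vanish. Since $E^0$ is odd, $\BB'$ has finite rank in each degree, and
$\BB=\BB'/\si_{\ge n+1}\BB'$ is admissible. For $i\le n$, the map $H^i(M,\BB')\to H^i(M,\BB)$ is injective. So it remains to show that
the kernel of $H\to H^\bullet(M,\BB')$ lies in $I$.

Represent each $\beta$ by a harmonic form, so that $c_{\beta,j}$ becomes a cocycle in $A'_\La$. Let $A'_\La[y]$ and $A(\RR)[y]$ be the dg algebras obtained by
freely adjoining the variables $y_{\beta,j}$, with $dy_{\beta,j}=c_{\beta,j}$. Choose cocycles $\wt y_{\beta,j}\in A(\RR(E))$ representing $y_{\beta,j}$, and write
$g(\wt y_{\beta,j})=c_{\beta,j}+du_{\beta,j}$ with $u_{\beta,j}\in A(\RR)$. Then $y_{\beta,j}\mapsto\wt y_{\beta,j}-u_{\beta,j}$ defines the second of the maps
$$A'_\La[y]\ot V\to A(\RR)[y]\to A(\BB').$$
We claim that both are quasi-isomorphisms. It suffices to check this on the graded pieces of the increasing filtrations by the degree in $y$ and in $E$.
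For the first map this is Lemma \ref{LH-lem}. For the second, the graded pieces are the maps
$$A(\RR)\ot\Sym^a\bar E\to A(\RR(\Sym^aE)).$$
On cohomology they are right inverse to the isomorphisms induced by the quasi-isomorphisms $\Sym^aE\to\Sym^a\bar E$. This proves the claim.
Since $1\in V$, it follows that $A'_\La[y]\to A(\BB')$ is injective on cohomology.

Give the algebra $H/I$ the quotient filtration. The homomorphism $A'_\La\to(H/I)_\La$ obtained from \eqref{formality-eq} kills the $c_{\beta,j}$,
so it extends to a homomorphism of dg algebras
$$A'_\La[y]\to(H/I)_\La,\qquad y_{\beta,j}\mapsto0.$$
Thus, a class in $H$ that vanishes in $H^\bullet(M,\BB')$ also vanishes in $(H/I)_\La$. But $F^{k+1}(H/I)=0$, so $H/I\to(H/I)_\La$ is injective by \eqref{Rees-eq}.
\end{proof}

The next lemma lets us return to smooth supervarieties.

\begin{lemma}\label{torsor-lem}
Let $f:Z\to X_U$ be a morphism of thickenings, and let $c\in H^i(X_U,\OO)$, $i\ge1$, be an odd class with $f^*c=0$.
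Then $f$ factors through a locally trivial fibration $X_c\to X_U$ with fiber $\A^{0|w}$, for some $w$, such that the pull-back of $c$ to $X_c$ is zero.
\end{lemma}

\begin{proof}
For a morphism of thickenings $Y\to X_U$, let $W_Y$ be the pull-back of $W_{X_U}$. By Lemma \ref{constr-lem}(iii), the functor $W\mapsto W_Y$ is exact.
Let $N^\bullet$ be as above. The sheaves $N^j_Y$ have no higher cohomology: filter by the powers of the nilradical of $\OO_Y$ and apply \eqref{acyclic-eq}.
Hence, for $\bar N=\ker(N^{i-1}\to N^i)$, the connecting maps give an isomorphism
$$H^1(Y,\bar N_Y)\simeq H^i(Y,\OO_Y),$$
which is functorial in $Y$ and preserves parity. (For $i=1$ we have $\bar N=\C$.)

The module $\bar N$ is the union of its finite-dimensional submodules, and cohomology commutes with direct limits.
So there are a finite-dimensional submodule $W\sub\bar N$ and an odd class $\gamma\in H^1(X_U,W_{X_U})$ mapping to $c$.
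After enlarging $W$, we may assume that $f^*\gamma=0$.

View $\gamma$ as an even class with coefficients in the bundle $\Pi W_{X_U}$ of rank $0|\dim W$, and let $X_c\to X_U$ be the corresponding torsor.
A torsor becomes trivial on its own total space, so $\gamma$, and hence $c$, pulls back to zero on $X_c$. Since $f^*\gamma=0$, the morphism $f$ lifts to $X_c$.
\end{proof}

\subsection{Proofs of Theorems A and B}

\begin{proof}[Proof of Theorem A]
The implication (a)$\Rightarrow$(b) follows from Sec.\ \ref{thick-sec} and Proposition \ref{bound-prop}.

Assume (b). Choose $\BB$ as in Lemma \ref{B-lem}, then choose $U$ as in Proposition \ref{inj-prop}, and set $Z=Z_U(\BB)$.
Then $I(Z)\cap H^{\le n}\sub I$. Since $H^{>n}\sub I$, we get $I(Z)\sub I$.

The odd classes $c=\eps(c_{\beta,j})\in H^\bullet(X_U,\OO)$ pull back to zero on $Z$. Let $X$ be the fiber product over $X_U$ of the finitely many fibrations $X_c$
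given by Lemma \ref{torsor-lem}. It is a smooth supervariety with bosonization $M$, so it is proper, and we have morphisms
$$Z\to X\to X_U.$$
The first one gives $I(X)\sub I(Z)\sub I$. On the other hand, all $\eps(c_{\beta,j})$ vanish on $X$, so $\beta\in I(X)$ by \eqref{beta-eq}.
As $H^{>n}\sub I(X)$, we conclude that $I(X)=I$.

Finally, $t^{k+1}=0$, and $V(t)\sub X$ maps to $V(t)\sub X_U$, which retracts onto $M$. So $X$ has defect $\le k$.
\end{proof}

\medskip

\begin{proof}[Proof of Theorem B]
Part (i) was proved in Sec.\ \ref{thick-sec} and Proposition \ref{bound-prop}. For (ii) we take $X=X_U$ with $U$ large; it has defect $\le k$ by Lemma \ref{constr-lem}(ii).
Both sides of the asserted equality vanish for $p>n$, so only finitely many pairs $(p,i)$ need to be considered. Fix $p\ge1$ and $i<n+p$.
By (i), it is enough to show that for all sufficiently large $U$, every $\alpha\in F^pH^i_{dR}(X_U)$ lies in $F^{p+k}H^i$.

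\smallskip

\noindent
{\it Step 1}. The algebras $\RR$ and $\wt\RR$ are the structure sheaves of supervarieties smooth over $\Spec\La$. Let $\Om^{a,j}(\RR)$ and $\Om^{a,j}(\wt\RR)$ be the sheaves
of relative $a$-forms which have degree $j$ for the grading induced from these algebras. We take the de Rham differential $\mathbf d$ to be odd, and extend the differential $Q$ of
either algebra to forms as an odd derivation anticommuting with $\mathbf d$. This gives first quadrant bicomplexes
$$\WW=\bigoplus_{a,j\ge0}\Om^{a,j}(\RR)\ \sub\ \wt\WW=\bigoplus_{a,j\ge0}\Om^{a,j}(\wt\RR),$$
which we identify with their total complexes. The subscripts $\ge p$ and $<p$ will denote the subcomplex where $a\ge p$ and the quotient by it.

Forms pulled back along $\OO_{X_U}\sub\wt\RR$ are killed by $Q$. So the pull-back, followed by the projection to $j=0$, is a chain map
$\si_{<p}\Om^\bullet_{X_U}\to\wt\WW_{<p}$ preserving constants. Therefore, $\alpha$ maps to zero in $H^i(M,\wt\WW_{<p})$.

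\smallskip

\noindent
{\it Step 2}. We claim that $H^i(M,\WW_{<p})\to H^i(M,\wt\WW_{<p})$ is injective for large $U$. Set $\KK=\wt\WW/\WW$.
As in Proposition \ref{inj-prop}, it suffices to show that the inverse system $H^{i-1}(M,\KK_{<p})$ is essentially zero.

Locally, $\wt\RR=\RR\ot\we U^\vee$ as a graded algebra, and the de Rham complex of $\we U^\vee$ is the sum of $\C$ and an acyclic complex.
So each row $(\KK^{\bullet,j},\mathbf d)$ is exact. Hence, $\KK$ is acyclic, and
$$H^{i-1}(M,\KK_{<p})\simeq H^i(M,\KK_{\ge p}).$$
The right-hand side is filtered by subquotients of the $H^q(M,\KK^{a,j})$ with $a\ge p$, $j\ge0$ and $q=i-a-j<n$.
Each $\KK^{a,j}$ has a finite filtration, natural in $U$, with quotients
$$\Om^{a-b,\,j+b+b'}(\RR)\ot\we^{b'}U_M^\vee\ot\Sym^bU_M^\vee,\qquad b+b'>0.$$
The first factor is a vector bundle independent of $U$, which vanishes for all but finitely many $(b,b')$. So the claim follows from Lemma \ref{vanishing-lem}.
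Thus, $\alpha$ maps to zero in $H^i(M,\WW_{<p})$.

\smallskip

\noindent
{\it Step 3}. We finish with a variant of the Chern--Weil homomorphism, working in the analytic topology.
Let $S=\La[s]/(s^p)$ with $s$ even, and make $S$ a $\C[t]$-algebra by $t\mapsto\sum_j\xi_j\eta_j+s$. Then $\CC_S/s\CC_S=\RR$.
A smooth splitting of
$$0\to\Om^1_M\to\CC^1\to\pg^\vee_M\to0$$
identifies $\RR$ and $\CC_S$, as smooth bundles of graded algebras, with the tensor products of $\we(t^{-1}\Om^1_M\oplus\pg_M^\vee)$ with $\La$ and $S$, respectively.
So the inclusion $\La\sub S$ gives a homomorphism of graded $\La$-algebras $\phi:\RR\to\cA(\CC_S)$. Modulo $s$, it is the inclusion $\RR\sub\cA(\RR)$, which is a chain map.

Let $d$ be the total differential of $\cA(\CC_S)$. Then $\psi=d\phi-\phi Q$ is a first order differential operator, which is an odd $\La$-linear derivation along $\phi$
with values in $s\cdot\cA(\CC_S)$. Hence,
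$$f_0\,\mathbf df_1\cdots\mathbf df_a\mapsto\phi(f_0)\psi(f_1)\cdots\psi(f_a)$$
defines a homomorphism of algebras $\WW\to\cA(\CC_S)$. It intertwines $Q+\mathbf d$ with $d$: on the generators $f$ and $\mathbf df$ this amounts to the identities
$\phi Q+\psi=d\phi$ and $-\psi Q=d\psi$. It vanishes on $\WW_{\ge p}$, since $s^p=0$.

We conclude that $\alpha$ maps to zero in $H^i(M,\CC_S)$. In $S$ we have
$$t^{k+p-1}=\binom{k+p-1}{k}\Bigl(\sum_j\xi_j\eta_j\Bigr)^ks^{p-1}\neq0,\qquad t^{k+p}=0.$$
By Lemma \ref{LH-lem}, $\alpha\in F^{p+k}H^i$.
\end{proof}

\end{document}
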